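\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\hat{\widehat}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\FF{{\mathcal F}}
\def\Th{\Theta}
\def\Tb{\overline{\Theta}}
\def\eps{\varepsilon}
\def\ls{\preccurlyeq}
\def\gs{\succcurlyeq}

\title[Weak anomalous dissipation for the MG system]{On weak anomalous dissipation and Yaglom's law for the randomly forced magneto-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
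We consider Moffatt's active scalar model of magnetostrophic turbulence, driven by a fixed smooth random heat source. We prove that the mean variance of every solution is $o(1/\kappa)$ as the diffusivity $\kappa$ vanishes, so that the injected variance cascades to small scales and Yaglom's $4/3$ law holds. The result covers the inviscid equations when the frequencies lie in a vertical plane, and the fully three-dimensional equations when the viscosity is fixed or vanishes slowly. For the three-dimensional porous media equation a single forced mode is enough.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the classical picture of scalar turbulence, variance supplied at large scales is handed down to smaller ones at a rate which does not depend on the diffusivity. The exact form of this statement is Yaglom's $4/3$ law~\cite{Yaglom}. Among randomly forced models, a cascade has been established for Burgers' equation~\cite{BK}, for a shell model~\cite{FGV}, and for a passive scalar stirred by the stochastic Navier-Stokes equations~\cite{BBPS}. There are also deterministic examples of anomalous dissipation, in which the velocity or the force is built for the purpose~\cite{AV,BD}. Much less is known for an incompressible active scalar, which has to generate its own stirring. With a fixed smooth additive force, the known flux laws for such equations, as for the Navier-Stokes equations, are conditional on an unproved bound for the solutions~\cite{BCPW,LLW}.

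In this paper we prove that bound for the magneto-geostrophic (MG) equation, which Moffatt and Loper~\cite{Moffatt,ML} proposed as a model of turbulence in the Earth's fluid core. The buoyancy $\Th(x,t)$ solves
\begin{align}
d\Th+U\cdot\nabla\Th\,dt=\kappa\Delta\Th\,dt+dW,\qquad U=M\Th, \label{eq:MG}
\end{align}
on $\TT^3=[-\pi,\pi]^3$. Here $0<\kappa\leq1$, and the heat source $dW$ is white in time and independent of $\kappa$. Writing $k=(k_h,k_3)$, the symbol of $M$ for $k_3\neq0$ is
\begin{align}
\hat M(k)=\frac{\gamma(k)\,(|k|^2e_3-k_3k)+2\Omega k_3\,k\times e_3}{\gamma(k)^2|k|^2+4\Omega^2k_3^2},
\qquad \gamma(k)=\mu\frac{k_2^2}{|k|^2}+\nu|k|^2. \label{eq:M}
\end{align}
The physical parameters are the rotation rate $\Omega>0$, the viscosity $\nu\geq0$, and $\mu=\beta^2/\eta>0$, where $\beta$ is the strength of the imposed magnetic field and $\eta$ is the magnetic diffusivity. For $\nu=0$ this is the symbol studied by Friedlander and Vicol~\cite{FV1,FV2}, and for $\nu>0$ it is that of Friedlander and Suen~\cite{FS1}. The choice $\Omega=0$, $\gamma\equiv1$ gives Darcy's law, and hence the incompressible porous media (IPM) equation.

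We take $\Th$ to be odd in $x_3$, as are the unstable modes in~\cite{FV2}. This symmetry is preserved by \eqref{eq:MG}, and it guarantees the zero vertical mean that the model requires. It describes a layer $0<x_3<\pi$ between impermeable walls held at the same temperature.

The diffusive MG equation is globally well-posed~\cite{FV1}. In~\cite{FV2} it was shown that the non-diffusive equation is ill-posed, and that the profile $a\sin(mx_3)$ is unstable at a rate of order $1/\kappa$. These results suggest that the limit $\kappa\to0$ is turbulent, but they concern only the departure from one steady state. Invariant measures for the viscous equation at fixed $\kappa$ were studied in~\cite{FFGR}. In the limit $\kappa\to0$, Friedlander and Suen~\cite{FS2}, following~\cite{CTV}, proved that there is no dissipative anomaly when a damping term is added.

Let $\langle\cdot\rangle$ denote the long time average of the expectation. The source injects variance at a fixed rate $\eps$, and $\kappa\langle\Vert\nabla\Th\Vert_{L^2}^2\rangle=\eps$. This balance says nothing about a cascade, since it also holds for the heat equation, where $\Th$ simply grows to size $\kappa^{-1/2}$. The property which separates the two situations is
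\begin{align}
\lim_{\kappa\to0}\kappa\langle\Vert\Th\Vert_{L^2}^2\rangle=0. \label{eq:WAD}
\end{align}
It was named {\em weak anomalous dissipation} in~\cite{BCPW}, where its analogue was shown to imply Kolmogorov's $4/5$ law. Under \eqref{eq:WAD}, any fixed set of Fourier modes dissipates nothing in the limit, so all of $\eps$ is carried to infinite wave number.

Our main result, Theorem~\ref{thm:main}, is that \eqref{eq:WAD} holds for the MG equations, for all initial data, and in particular for all stationary statistics. The source may be $C^\infty$ smooth and arbitrarily weak, and only one horizontal wave vector needs to be forced. If its coefficients decay no faster than a power, the convergence in \eqref{eq:WAD} has a power rate. We treat the inviscid equations in the invariant class of solutions with frequencies in a vertical plane, introduced in~\cite{FRV}, and the viscous equations with no such restriction. Yaglom's law follows in Theorem~\ref{thm:yaglom}. In Theorem~\ref{thm:IPM} we prove the same for the IPM equation, with a source driven by one Brownian motion. We know of no earlier proof of \eqref{eq:WAD} for an incompressible active scalar with a fixed smooth additive force.

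The proof has three parts. First, the Ohmic and viscous dissipation is bounded uniformly in $\kappa$, by a boundary layer argument of the type used by Howard~\cite{Howard} and by Doering and Constantin~\cite{DC}. A solution of size $R=\kappa^{-1/2}$ must therefore be close to a function of $x_3$. Second, every such profile vanishes on both walls, and so has an unstable eigenvalue of order $R$. Third, the unstable mode receives Gaussian kicks of size $R^{-1/2}$ in each growth time, and the nonlinearity is too weak, or too slow, to cancel them. Hence large profiles have small probability.

The principle that a turbulent mean profile cannot be strongly unstable goes back to Malkus~\cite{Malkus}. The closest rigorous precedent is the work of Bedrossian and Liss~\cite{BL} (see also~\cite{BBCL}), who used noise and the instability of undamped equilibria to construct stationary measures for finite dimensional systems. Here no approximation of the trajectory by the linearized flow is available, and we work instead with one exact identity for an adjoint eigenfunction.

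Two things are not proved. We do not show that the variance stays bounded as $\kappa\to0$, and we do not treat $\nu=0$ with a general three-dimensional source (see Remark~\ref{rem:open}).

\section{The magneto-geostrophic equations}\label{sec:MG}

In this section we consider \eqref{eq:MG}--\eqref{eq:M} in one of the following two settings:
\begin{itemize}
\item[(I)] $\nu=0$ and $\Lambda=\ZZ q$, where $q\in\ZZ^2$ has $q_2\neq0$;
\item[(V)] $0<\nu\leq1$ and $\Lambda=\ZZ^2$, with $q\in\ZZ^2\setminus\{0\}$ arbitrary.
\end{itemize}
We use the normalized measure on $\TT^3$, and write $\Vert\cdot\Vert$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. Let $H$ be the space of real $L^2$ functions which are odd in $x_3$ and have horizontal frequencies in $\Lambda$. Since $\Lambda$ is a group, $\hat M_3$ is even in $k_3$, and $\hat M_1,\hat M_2$ are odd in $k_3$, the nonlinearity preserves this class.

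Let $\{\psi_i\}$ be the orthonormal basis of $H$ made of multiples of $\cos(k_h\cdot x_h)\sin(k_3x_3)$ and $\sin(k_h\cdot x_h)\sin(k_3x_3)$, and let $k^{(i)}$ be the wave vector of $\psi_i$. The source is
\begin{align*}
W(t)=\sum_i s_i\psi_i\,w_i(t),\qquad \eps=\frac12\sum_i s_i^2<\infty,
\end{align*}
where the $w_i$ are independent Brownian motions. For $j\geq1$ we denote by $\sigma_j$ the coefficient $s_i$ of the basis function $2\cos(q\cdot x_h)\sin(jx_3)$. For a nonnegative process $X$ we set
\begin{align*}
\langle X\rangle=\limsup_{S\to\infty}\frac1S\int_0^S\EE X(s)\,ds .
\end{align*}
This average is subadditive, is invariant under time shifts, and satisfies H\"older's inequality. For a stationary process it is the expectation.

\subsection{Weak anomalous dissipation}

\begin{definition}[\bf Solutions]\label{def:sol}
Let $W$ be a Wiener process as above with respect to a filtration $\{\FF_t\}$. A solution of \eqref{eq:MG} is an adapted process $\Th$, with paths weakly continuous in $H$ and locally square integrable in $H^1$, which satisfies the time integrated form of \eqref{eq:MG} in $H^{-2}$, and obeys
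\begin{align}
\langle\Vert\nabla\Th\Vert^2\rangle\leq\frac{\eps}{\kappa},\qquad \sup_{t\geq0}\EE\Vert\Th(t)\Vert^4<\infty,\qquad \langle\Vert\Th\Vert^4\rangle\leq\frac{9\eps^2}{\kappa^2}. \label{eq:energy}
\end{align}
\end{definition}

Solutions with any initial datum in $H$, and stationary solutions, are obtained as limits of Galerkin approximations in the usual way~\cite{FG}. For these approximations It\^o's formula and the inequality $\Vert\Th\Vert\leq\Vert\nabla\Th\Vert$ give
\begin{align*}
\frac{d}{dt}\EE\Vert\Th\Vert^2+2\kappa\EE\Vert\nabla\Th\Vert^2\leq2\eps,\qquad
\frac{d}{dt}\EE\Vert\Th\Vert^4+2\kappa\EE\Vert\Th\Vert^4\leq\frac{18\eps^2}{\kappa},
\end{align*}
which yield \eqref{eq:energy}. In setting (I) the equation is two-dimensional with a bounded symbol, and in setting (V) the operator $M$ gains two derivatives. In both cases $U\Th$ is square integrable locally in time, so It\^o's formula applies to $\Th$ itself and the first bound in \eqref{eq:energy} is an equality. We shall only use the inequalities.

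\begin{theorem}[\bf Weak anomalous dissipation]\label{thm:main}
In either setting, assume that $\sigma_j\neq0$ for all $j\geq1$. Then, with $W$ and $\nu$ fixed,
\begin{align*}
\lim_{\kappa\to0}\ \sup_{\Th}\ \kappa\langle\Vert\Th\Vert^2\rangle=0,
\end{align*}
where the supremum is over all solutions of \eqref{eq:MG}. If moreover $|\sigma_j|\geq c\,j^{-p}$ for some $c,p>0$, there exist $C,\delta>0$ such that every solution satisfies
\begin{align}
\langle\Vert\Th\Vert^2\rangle\leq C\kappa^{-1+\delta}. \label{eq:power}
\end{align}
In setting {\rm(V)} the bound \eqref{eq:power} holds uniformly for $\kappa^\delta\leq\nu\leq1$.
\end{theorem}

The starting point of the proof is a bound on the mechanical dissipation. From \eqref{eq:M} we have
\begin{align}
|\hat M|^2=\frac{|k_h|^2}{\gamma^2|k|^2+4\Omega^2k_3^2},\qquad \hat M_3=\gamma|\hat M|^2. \label{eq:Msize}
\end{align}
Hence the rate of work of the buoyancy force is
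\begin{align*}
F=(\Th,U_3)=\sum_k\hat M_3(k)|\hat\Th(k)|^2=\eta\Vert\nabla b\Vert^2+\nu\Vert\nabla U\Vert^2,
\end{align*}
where $b=(\beta/\eta)(-\Delta)^{-1}\partial_2U$ is the induced magnetic field.

\begin{lemma}[\bf Uniform bound on the Ohmic dissipation]\label{lem:ohm}
Every solution satisfies $\langle F\rangle\leq C(\eps+\eps^{1/2})$, where $C$ depends only on $\Omega$.
\end{lemma}

The proof is given in Appendix~\ref{app}. To use the lemma we write
\begin{align*}
\Th=\Tb(x_3)+\theta,
\end{align*}
where $\Tb$ is the horizontal mean. In setting (I) the component of $U$ normal to the plane spanned by $(q,0)$ and $e_3$ does not advect $\Th$, and we let $V$ be the projection of $U$ on this plane. In setting (V) we let $V=U$. In both cases $V=N\Th=N\theta$ for a Fourier multiplier $N$, and
\begin{align*}
\nabla\cdot V=0,\qquad V_3=U_3,\qquad U\cdot\nabla\Th=V\cdot\nabla\Th .
\end{align*}

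For the rest of the proof we set $R=\kappa^{-1/2}$ and fix a parameter $n\geq1$, with $n\geq1/\nu$ in setting (V). Constants $C$ depend only on $\Omega,\mu,q$ and $\eps$. Since powers of $n$ will be harmless, we write
\begin{align*}
X\ls Y\quad\mbox{if}\quad X\leq Cn^CY,\qquad\qquad X\approx Y\quad\mbox{if}\quad X\ls Y\ls X.
\end{align*}
Let $k_h\in\Lambda\setminus\{0\}$. In setting (I), $|k_2|$ is a fixed positive multiple of $|k_h|$, and the vector $k\times e_3$ in \eqref{eq:M} is normal to the plane. In setting (V), $\gamma\approx|k|^2$. Therefore \eqref{eq:M} and \eqref{eq:Msize} give
\begin{align}
\mbox{(I)}\quad \hat M_3\approx\frac{|k_h|^4}{|k|^4},\quad |\hat N|=\frac{|k|}{|k_h|}\hat M_3;\qquad\qquad
\mbox{(V)}\quad \hat M_3\approx\frac{|k_h|^2}{|k|^4},\quad |\hat N|^2\approx\frac{\hat M_3}{|k|^2}. \label{eq:symbols}
\end{align}
In particular,
\begin{align}
\Vert V\Vert^2\ls F,\qquad \Vert\theta\Vert_{H^{-2}}^2\ls F,\qquad m_j:=\hat M_3(\pm q,j)\approx j^{-2r}\quad (j\geq1), \label{eq:three}
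\end{align}
with $r=2$. With a view to Section~\ref{sec:IPM}, we note that all of the arguments below, except Lemma~\ref{lem:quad}, use only \eqref{eq:three} with $r\in\{1,2\}$.

Interpolating between $H^{-2}$ and $H^1$, and using \eqref{eq:energy} and Lemma~\ref{lem:ohm}, we already obtain
\begin{align}
\langle\Vert\theta\Vert^2\rangle\ls\langle F\rangle^{1/3}\langle\Vert\nabla\Th\Vert^2\rangle^{2/3}\ls\kappa^{-2/3}. \label{eq:fluct}
\end{align}
It remains to bound the profile $\Tb$, which $F$ does not see.

\subsection{Linear instability of stratified profiles}

Any function $P(x_3)$ is a steady state of the unforced non-diffusive equation, and the linearized operator is $\theta\mapsto-P'M_3\theta$. We need an unstable eigenfunction of its adjoint, with bounds that depend only on the size of $P$. For an odd function $g(x_3)$ we write $g=\sqrt2\sum_{j\geq1}g_j\sin(jx_3)$.

\begin{lemma}[\bf Every profile is unstable]\label{lem:unstable}
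Let $P\in H^1(\TT)$ be odd, with $\Vert P\Vert\geq R/n$ and $\Vert P'\Vert\leq nR$. There exist $\lambda>0$ and an odd function $g$, both Borel functions of $P$, such that $\varphi=\sqrt2\,g(x_3)\cos(q\cdot x_h)$ satisfies
\begin{align}
M_3(-P'\varphi)=\lambda\varphi. \label{eq:eigen}
\end{align}
Moreover, for an integer $J\ls1$ which does not depend on $P$ or $R$,
\begin{align}
\lambda\approx R,\qquad \Vert g\Vert_{H^{2r}}\ls1,\qquad \sum_{j\leq J}g_j^2\gs1. \label{eq:eigenbounds}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:unstable}]
Let $X$ be the space of odd $H^r$ functions, with norm $\Vert g\Vert_X^2=\sum g_j^2/m_j\approx\Vert g\Vert_{H^r}^2$. Define
\begin{align*}
Q(g)=-(P'g,g)=\frac1\pi\int_0^\pi P\,(g^2)'\,dx_3,\qquad \lambda=\sup_{\Vert g\Vert_X=1}Q(g).
\end{align*}
Since $X$ embeds compactly in $C^0$, the form $Q$ is weakly continuous, and $\lambda\ls\Vert P'\Vert\ls R$.

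For the lower bound let $a=\Vert P\Vert_{L^\infty}\geq R/n$. Replacing $P(z)$ by $-P(\pi-z)$ if necessary, which does not change $\lambda$, we may assume that $P(z_0)=a$ for some $z_0\in(0,\pi)$. Let $h=(32\pi n^4)^{-1}$. On any interval of length $h$ the function $P$ varies by at most $(2\pi h)^{1/2}nR\leq a/4$. Since $P(0)=P(\pi)=0$, it follows that
\begin{align*}
P\geq\frac{3a}4\ \mbox{ on } I_1=[z_0-h,z_0],\qquad |P|\leq\frac a4\ \mbox{ on } I_2=[\pi-h,\pi],
\end{align*}
and that $I_1\subset(0,\pi-h)$. Choose a smooth function, compactly supported in $(0,\pi)$, which increases from $0$ to $1$ on $I_1$, equals $1$ between $I_1$ and $I_2$, and decreases to $0$ on $I_2$. We may arrange that its odd extension $\tilde g$ has $\Vert\tilde g\Vert_{H^2}\leq Ch^{-2}$. Then $Q(\tilde g)\geq a/(2\pi)$, and so $\lambda\gs R$.

Since $\lambda>0$, the supremum is attained at some $g$ with $\Vert g\Vert_X=1$. The Euler-Lagrange equation is $\lambda g_j=m_j(-P'g)_j$, which is \eqref{eq:eigen}. It also gives
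\begin{align*}
\Vert g\Vert_{H^{2r}}^2\approx\sum_j\frac{g_j^2}{m_j^2}=\lambda^{-2}\Vert P'g\Vert^2\ls1 .
\end{align*}
Consequently $\sum_{j>J}g_j^2/m_j\ls\sup_{j>J}m_j\ls J^{-2}$, and this sum is at most $1/2$ for a suitable $J\ls1$. For this $J$ we have $\sum_{j\leq J}g_j^2\geq\frac12\min_{j\leq J}m_j\gs1$.

Lastly, $\lambda$ is continuous in $P\in H^1$. The sets of maximizers have closed graph and lie in a fixed compact subset of $X$, so $g$ may be chosen Borel in $P$ by the Kuratowski--Ryll-Nardzewski selection theorem.
\end{proof}

\subsection{Linear instability implies that large profiles are rare}

Let $J$ be as in Lemma~\ref{lem:unstable}, and let $\sigma_*=\min_{j\leq J}|\sigma_j|$. The main step towards Theorem~\ref{thm:main} is the following estimate.

\begin{proposition}\label{prop:rare}
Every solution satisfies
\begin{align*}
\big\langle{\mathbf 1}_{\{\Vert\Tb\Vert\geq R/n\}}\big\rangle\leq Cn^{-2}+Cn^C\sigma_*^{-1}R^{-1/75}.
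\end{align*}
\end{proposition}

We follow the solution from a time $s\geq0$ over an interval of length
\begin{align*}
T=R^{-99/100},
\end{align*}
which is slightly longer than the growth time $1/R$. Let $A_s\in\FF_s$ be the event on which
\begin{align}
\Vert\Tb(s)\Vert\geq R/n,\qquad \Vert\nabla\Th(s)\Vert\leq nR,\qquad F(s)\leq n^2, \label{eq:A}
\end{align}
and let $G_s$ be the event on which
\begin{align}
\begin{aligned}
&\frac1T\int_s^{s+T}F\,dt\leq n^2, &&\frac1T\int_s^{s+T}\Vert\nabla\Th\Vert^2dt\leq n^2R^2,\\
&\Vert\Th(s+T)\Vert\leq nR, &&\sup_{0\leq t\leq T}\Vert W(s+t)-W(s)\Vert\leq n .
\end{aligned}\label{eq:G}
\end{align}
By \eqref{eq:energy}, Lemma~\ref{lem:ohm}, and the inequalities of Markov and Doob, each condition other than the first one in \eqref{eq:A} fails with time averaged probability at most $Cn^{-2}$. Thus
\begin{align}
\big\langle{\mathbf 1}_{\{\Vert\Tb\Vert\geq R/n\}}\big\rangle\leq Cn^{-2}+\sup_{s\geq0}\PP(A_s\cap G_s). \label{eq:reduce}
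\end{align}
On $A_s$ we apply Lemma~\ref{lem:unstable} to $P=\Tb(s)$. The resulting $\lambda$ and $\varphi$ are $\FF_s$-measurable, and $\Vert\nabla\varphi\Vert_{L^\infty}\leq C\Vert g\Vert_{H^2}\ls1$. For functions with zero horizontal mean we define
\begin{align*}
B(\theta_1,\theta_2)=(\theta_2\,N\theta_1,\nabla\varphi).
\end{align*}
We need two lemmas. In the first one, $\Pi_\rho$ denotes the projection on the frequencies $|k_h|\leq\rho$.

\begin{lemma}[\bf Low horizontal frequencies move slowly]\label{lem:slow}
On $A_s\cap G_s$, for any $\rho\geq1$,
\begin{align*}
\left(\frac1T\int_0^T\big\Vert\Pi_\rho\big(\Th(s+t)-\Th(s)\big)\big\Vert^2dt\right)^{1/2}\ls\rho\,R^{1/3+1/100}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Let $L=R^{2/3}$. The part of the increment with $|k_3|>L$ has norm at most $(\Vert\nabla\Th(s+t)\Vert+\Vert\nabla\Th(s)\Vert)/L$, whose root mean square in $t$ is $\ls R^{1/3}$. There are at most $C\rho^2L$ remaining modes, and each Fourier coefficient of $V\cdot\nabla\Th$ is bounded by $\Vert V\Vert\Vert\nabla\Th\Vert$. By \eqref{eq:MG}, \eqref{eq:three} and \eqref{eq:G}, the remaining part therefore has norm at most
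\begin{align*}
C\rho L^{1/2}\int_s^{s+T}\Vert V\Vert\Vert\nabla\Th\Vert\,dt+\kappa(\rho+L)\int_s^{s+T}\Vert\nabla\Th\Vert\,dt+n\ls\rho R^{1/3}\,TR .
\end{align*}
Since $TR=R^{1/100}$, the lemma follows.
\end{proof}

\begin{lemma}[\bf The fluctuations interact weakly]\label{lem:quad}
In settings {\rm(I)} and {\rm(V)}, on $A_s$ we have, for almost every time,
\begin{align*}
|B(\theta,\theta)|\ls F^{5/6}\Vert\nabla\Th\Vert^{1/3}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
For $k_h\in\Lambda\setminus\{0\}$ let $\omega(k)=|k|/|k_h|$ in setting (I), and $\omega(k)=|k|$ in setting (V). By \eqref{eq:symbols},
\begin{align}
\omega^2|\hat N|^2\ls\hat M_3,\qquad \omega^{-4}\ls\hat M_3,\qquad \omega\leq|k|. \label{eq:omega}
\end{align}
Suppose that $k+l+p=0$, where $k_h,l_h\neq0$ and $p_h=\pm q$. Then $|l|\leq2|k||p|$, and in setting (I) also $|k_h|\leq2|l_h|$. Hence $\omega(l)\leq4|p|\,\omega(k)$. By Plancherel's theorem and the Cauchy-Schwarz inequality,
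\begin{align*}
|B(\theta,\theta)|\leq\sum_{k+l+p=0}|\hat N(k)||\hat\theta(k)||\hat\theta(l)||p||\hat\varphi(p)|
\leq4\Big(\sum_p|p|^2|\hat\varphi(p)|\Big)\Vert\omega\hat N\hat\theta\Vert_{\ell^2}\Vert\omega^{-1}\hat\theta\Vert_{\ell^2}.
\end{align*}
The sum in $p$ is bounded by $C\Vert g\Vert_{H^4}\ls1$. From \eqref{eq:omega} we obtain $\Vert\omega\hat N\hat\theta\Vert_{\ell^2}\ls F^{1/2}$ and
\begin{align*}
\Vert\omega^{-1}\hat\theta\Vert_{\ell^2}\leq\Vert\omega^{-2}\hat\theta\Vert_{\ell^2}^{2/3}\Vert\omega\hat\theta\Vert_{\ell^2}^{1/3}\ls F^{1/3}\Vert\nabla\Th\Vert^{1/3},
\end{align*}
which proves the lemma.
\end{proof}

What we use from Lemma~\ref{lem:quad} is the following weaker statement: there is an $\FF_s$-measurable random variable $f_0$ such that
\begin{align}
\frac1T\int_s^{s+T}|B(\theta,\theta)-f_0|\,dt\ls R^{7/15+1/100}\qquad\mbox{on } A_s\cap G_s. \label{eq:key}
\end{align}
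Indeed, by \eqref{eq:G} and H\"older's inequality, \eqref{eq:key} holds with $f_0=0$, and even with $R^{1/3}$ on the right side. The essential point is that the exponent is less than $1/2$.

\begin{proof}[Proof of Proposition~\ref{prop:rare}]
Fix $s\geq0$. On $A_s$ let $y(t)=(\Th(s+t),\varphi)$. Almost surely \eqref{eq:MG} holds as an identity in $H^{-2}$, so we may test it with the random function $\varphi\in H^2$. We decompose $\Th=P+(\Tb-P)+\theta$ in the advective term, and note that by \eqref{eq:eigen}
\begin{align*}
(PV,\nabla\varphi)=-(P'U_3,\varphi)=\big(\Th,M_3(-P'\varphi)\big)=\lambda y .
\end{align*}
Therefore
\begin{align}
dy=(\lambda y+f)\,dt+d\big(W(s+t),\varphi\big),\qquad
f=\big((\Tb-P)V,\nabla\varphi\big)+B(\theta,\theta)-\kappa(\nabla\Th,\nabla\varphi), \label{eq:y}
\end{align}
where $\Th$, $\Tb$, $\theta$ and $V$ are evaluated at time $s+t$.

We first estimate $f$ on $A_s\cap G_s$. Its first term is $\ls F^{1/2}\Vert\Tb(s+t)-\Tb(s)\Vert$. By Lemma~\ref{lem:slow} with $\rho=1$, the average of this quantity over $[0,T]$ is $\ls R^{1/3+1/100}$. The average of the absolute value of the last term is $\ls\kappa R\leq1$. Together with \eqref{eq:key} this gives
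\begin{align}
\int_0^T|f-f_0|\,dt\ls TR^{7/15+1/100}=R^{-1/2-1/75}. \label{eq:f}
\end{align}

Next we integrate \eqref{eq:y} against $e^{-\lambda t}$, and obtain the identity
\begin{align}
Y+Z=e^{-\lambda T}y(T)-\int_0^Te^{-\lambda t}(f-f_0)\,dt, \label{eq:identity}
\end{align}
where
\begin{align*}
Y=y(0)+f_0\int_0^Te^{-\lambda t}dt,\qquad Z=\int_0^Te^{-\lambda t}\,d\big(W(s+t),\varphi\big).
\end{align*}
On $A_s\cap G_s$ we have $|y(T)|\ls R$ and $\lambda T\gs R^{1/100}$, so that $e^{-\lambda T}|y(T)|\ls(\lambda T)^{-200}R\ls R^{-1}$. Hence \eqref{eq:f} and \eqref{eq:identity} show that
\begin{align}
A_s\cap G_s\subset A_s\cap\big\{|Y+Z|\leq Cn^CR^{-1/2-1/75}\big\}. \label{eq:small}
\end{align}

Now $A_s$, $Y$, $\lambda$ and $\varphi$ are $\FF_s$-measurable, while the increments of $W$ after time $s$ are independent of $\FF_s$. Conditionally on $\FF_s$, the variable $Z$ is thus a centered Gaussian. By \eqref{eq:eigenbounds} its variance is
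\begin{align*}
\Big(\sum_j\sigma_j^2g_j^2\Big)\int_0^Te^{-2\lambda t}dt\gs\sigma_*^2\min\{T,\lambda^{-1}\}\gs\sigma_*^2R^{-1}.
\end{align*}
Its conditional density is therefore $\ls\sigma_*^{-1}R^{1/2}$, and \eqref{eq:small} gives $\PP(A_s\cap G_s)\ls\sigma_*^{-1}R^{-1/75}$. In view of \eqref{eq:reduce}, the proposition is proven.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Cauchy-Schwarz inequality,
\begin{align*}
\kappa\langle\Vert\Tb\Vert^2\rangle\leq n^{-2}+\kappa\langle\Vert\Th\Vert^4\rangle^{1/2}\big\langle{\mathbf 1}_{\{\Vert\Tb\Vert\geq R/n\}}\big\rangle^{1/2}.
\end{align*}
We insert \eqref{eq:energy} and Proposition~\ref{prop:rare}, and add \eqref{eq:fluct}. Since $\sigma_*^2\leq2\eps$, we arrive at
\begin{align}
\kappa\langle\Vert\Th\Vert^2\rangle\leq Cn^{-1}+Cn^C\sigma_*^{-1/2}\kappa^{1/300}. \label{eq:final}
\end{align}
The number $\sigma_*>0$ depends on $n$ but not on $\kappa$ or on the solution. Sending first $\kappa\to0$ and then $n\to\infty$ proves the first assertion.

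If $|\sigma_j|\geq cj^{-p}$, then $\sigma_*\geq cJ^{-p}$ with $J\leq Cn^C$. The last term in \eqref{eq:final} is then at most $C_1n^{C_1}\kappa^{1/300}$, where $C_1$ also depends on $c$ and $p$. We let $\delta=1/(300(C_1+1))$ and $n=\kappa^{-\delta}$, and obtain \eqref{eq:power}. In setting (V) this choice of $n$ is allowed precisely when $\nu\geq\kappa^\delta$.
\end{proof}

\begin{remark}[\bf Two cases in which the conclusion fails]
The condition $q_2\neq0$ in setting (I) is necessary. If $q_2=0$ then $U\cdot\nabla\Th=0$, and $\kappa\langle\Vert\Th\Vert^2\rangle$ is a positive constant.

The conclusion also fails for the surface quasi-geostrophic equation, whose symbol is odd. Its Hamiltonian gives the second balance $\kappa\langle\Vert\Th\Vert_{\dot H^{1/2}}^2\rangle=\eps'$, with $\eps'>0$ independent of $\kappa$, and interpolation yields $\kappa\langle\Vert\Th\Vert^2\rangle\geq(\eps')^2/\eps$. This is the mechanism behind the non-trivial inviscid limits of Kuksin~\cite{Kuksin}. For MG, Theorem~\ref{thm:main} says that the corresponding limit of $\kappa^{1/2}\Th$ is zero.
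\end{remark}

\begin{remark}[\bf The inviscid equations with a general source]\label{rem:open}
Lemma~\ref{lem:ohm} also holds for $\nu=0$ and $\Lambda=\ZZ^2$. As in \eqref{eq:fluct}, it shows that the modes with $k_2\neq0$ have variance $O(\kappa^{-2/3})$. So \eqref{eq:WAD} can fail only through a condensate depending on $(x_1,x_3)$. Our argument does not exclude this. When $k_2$ and $k_3$ are of order one, $|\hat M_2|$ grows like $|k_1|$ while $\hat M_3$ stays bounded, and the available bound for the quadratic term is of order $R$ rather than $o(R^{1/2})$.
\end{remark}

\subsection{Yaglom's law}

Let $\delta_hf=f(\cdot+h)-f$, and define the third order structure function
\begin{align*}
{\mathcal S}(\ell)=\frac1{4\pi}\int_{{\mathbb S}^2}\big(|\delta_{\ell e}\Th|^2,\ \delta_{\ell e}U\cdot e\big)\,de .
\end{align*}

\begin{theorem}[\bf The $4/3$ law]\label{thm:yaglom}
Under the assumptions of Theorem~\ref{thm:main}, there exist scales $\ell_\kappa\to0$ such that
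\begin{align*}
\lim_{\ell_0\to0}\ \limsup_{\kappa\to0}\ \sup_{\Th}\ \sup_{\ell_\kappa\leq\ell\leq\ell_0}\ \limsup_{S\to\infty}
\left|\frac1S\int_0^S\frac{\EE\,{\mathcal S}(\ell)}{\ell}\,dt+\frac43\eps\right|=0 .
\end{align*}
When \eqref{eq:power} holds, one may take $\ell_\kappa=\kappa^{\delta/3}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:yaglom}]
We follow the K\'arm\'an-Howarth-Monin argument of~\cite{BBPS,BCPW}. Let $K_\ell$ be the operator of averaging over balls of radius $\ell$. Its symbol is $\chi(\ell|k|)$, where $\chi(z)=3(\sin z-z\cos z)/z^3$. Note that $|\chi(z)|\leq Cz^{-2}$ and $|1-\chi(z)|\leq C\min\{1,z^2\}$.

For almost every time $\Th,U\in H^1$, and since $\nabla\cdot U=0$ we have
\begin{align*}
\nabla_h\cdot\big(|\delta_h\Th|^2,\delta_hU\big)=-2\big(U\cdot\nabla\Th,\ \Th(\cdot+h)+\Th(\cdot-h)\big).
\end{align*}
Averaging over $|h|\leq\ell$, the divergence theorem gives
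\begin{align}
{\mathcal S}(\ell)=-\frac43\,\ell\,(U\cdot\nabla\Th,K_\ell\Th). \label{eq:KHM}
\end{align}
Next we apply It\^o's formula to each Fourier coefficient of $\Th$, and sum with the weights $\chi(\ell|k|)$. This is justified by \eqref{eq:energy}, since $K_\ell$ maps $L^2$ to $H^2$ and $\Vert U\cdot\nabla\Th\Vert_{H^{-2}}\leq C_\nu\Vert\Th\Vert\Vert\nabla\Th\Vert$. We obtain
\begin{align*}
\frac12\frac d{dt}\EE(\Th,K_\ell\Th)+\EE(U\cdot\nabla\Th,K_\ell\Th)=\kappa\EE(\Th,\Delta K_\ell\Th)+\frac12\sum_is_i^2\chi(\ell|k^{(i)}|).
\end{align*}
The first term has zero time average. Therefore, by \eqref{eq:KHM}, the inner limit in the statement is at most
\begin{align*}
C\,\frac{\kappa\langle\Vert\Th\Vert^2\rangle}{\ell^2}+C\sum_is_i^2\min\{1,\ell^2|k^{(i)}|^2\}.
\end{align*}
The sum tends to $0$ with $\ell$. By Theorem~\ref{thm:main}, the first term tends to $0$ uniformly for $\ell\geq\ell_\kappa$, if $\ell_\kappa^3$ is an upper bound for $\sup_\Th\kappa\langle\Vert\Th\Vert^2\rangle$, up to a constant, and $\ell_\kappa\to0$.
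\end{proof}

\section{The porous media equation}\label{sec:IPM}

In this section we consider \eqref{eq:MG} with Darcy's law
\begin{align}
\hat M(k)=e_3-\frac{k_3k}{|k|^2},\qquad\mbox{so that}\qquad \hat M_3=|\hat M|^2=\frac{|k_h|^2}{|k|^2}. \label{eq:darcy}
\end{align}
We take $\Lambda=\ZZ^2$ and any $q\neq0$, and keep the notation of Section~\ref{sec:MG}, with $V=U$ and $N=M$. The two-dimensional equation is the special case of solutions independent of one horizontal variable.

\begin{theorem}[\bf A cascade from one forced mode]\label{thm:IPM}
Assume only that $\sigma_1\neq0$. There exist $C,\delta>0$ such that every solution of \eqref{eq:MG} and \eqref{eq:darcy} satisfies $\langle\Vert\Th\Vert^2\rangle\leq C\kappa^{-1+\delta}$. The conclusion of Theorem~\ref{thm:yaglom} holds with $\ell_\kappa=\kappa^{\delta/3}$.
\end{theorem}

Lemma~\ref{lem:ohm} holds for \eqref{eq:darcy}, and so does \eqref{eq:three}, now with $r=1$. The difficulty is that the direct bound $|B(\theta,\theta)|\ls F^{3/4}\Vert\nabla\Th\Vert^{1/2}$ is of order $R^{1/2}$, which is exactly the strength needed to cancel the noise. We show that the part of $B$ which may be this large is nearly constant on the interval of length $T$. It is then known at time $s$, and cannot react to the later increments of $W$.

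\begin{lemma}[\bf The quadratic term varies slowly]\label{lem:IPM}
The estimate \eqref{eq:key} holds for Darcy's law.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:IPM}]
Let $\rho=R^{1/15}$, and set $u=\Pi_{\rho+|q|}\theta$ and $v=\Pi_\rho\theta$. Denote by $u_0$ and $v_0$ their values at time $s$, and let $f_0=B(u_0,v_0)$. Since $\varphi$ has horizontal frequencies $\pm q$, we have $B(\theta,v)=B(u,v)$. Hence
\begin{align}
B(\theta,\theta)-f_0=B(\theta,\theta-v)+B(u,v-v_0)+B(u-u_0,v_0). \label{eq:split}
\end{align}
We bound the average of each term over $[s,s+T]$, on the event $A_s\cap G_s$.

For the first term, \eqref{eq:darcy} gives $|k_h|=|k|\hat M_3^{1/2}$, and so
\begin{align*}
\Vert\theta-v\Vert^2\leq\rho^{-1}\sum_k|k_h||\hat\theta(k)|^2\leq\rho^{-1}F^{1/2}\Vert\nabla\Th\Vert .
\end{align*}
Thus $|B(\theta,\theta-v)|\ls\rho^{-1/2}F^{3/4}\Vert\nabla\Th\Vert^{1/2}$, with average $\ls\rho^{-1/2}R^{1/2}=R^{7/15}$.

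The second term is $\ls F^{1/2}\Vert v-v_0\Vert$. By Lemma~\ref{lem:slow} its average is $\ls\rho R^{1/3+1/100}$.

For the third term we use that $\Vert v_0\Vert_{H^{-1}}^2\leq F(s)\leq n^2$. Since $|k||\hat M|=|k_h|$, we also have $\Vert M(u-u_0)\Vert_{H^1}\leq C\rho\Vert u-u_0\Vert$. Multiplication by $\nabla\varphi$ is bounded on $H^1$, with norm at most $C\Vert g\Vert_{H^2}\ls1$, by the one-dimensional Sobolev inequality in $x_3$. Therefore
\begin{align*}
|B(u-u_0,v_0)|\leq C\Vert v_0\Vert_{H^{-1}}\Vert\nabla\varphi\cdot M(u-u_0)\Vert_{H^1}\ls\rho\Vert u-u_0\Vert .
\end{align*}
By Lemma~\ref{lem:slow} the average is $\ls\rho^2R^{1/3+1/100}=R^{7/15+1/100}$. Inserting the three bounds in \eqref{eq:split} proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IPM}]
For Darcy's law the norm in the proof of Lemma~\ref{lem:unstable} is $\Vert g\Vert_X^2=\Vert g\Vert^2+|q|^{-2}\Vert g'\Vert^2$. Neither this norm nor $Q$ changes if $g$ is replaced by $|g|$ on $(0,\pi)$, so we may take the maximizer to be nonnegative there. By \eqref{eq:eigenbounds} we have $\Vert g\Vert_{L^\infty}\gs1$ and $\Vert g'\Vert_{L^\infty}\ls1$. Hence $g\gs1$ on a subinterval of $(0,\pi)$ of length $\gs1$, and
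\begin{align*}
g_1=\frac{\sqrt2}{\pi}\int_0^\pi g(x_3)\sin x_3\,dx_3\gs1 .
\end{align*}
We may thus take $J=1$ in \eqref{eq:eigenbounds}, so that $\sigma_*=|\sigma_1|$. With Lemma~\ref{lem:IPM} in place of Lemma~\ref{lem:quad}, the proofs of Proposition~\ref{prop:rare} and of \eqref{eq:final} apply unchanged. Choosing $n=\kappa^{-\delta}$ with $\delta$ small gives the bound on the variance. The proof of Theorem~\ref{thm:yaglom} also applies unchanged, since the symbol \eqref{eq:darcy} is bounded.
\end{proof}

\appendix
\section{On the Ohmic dissipation}\label{app}

Here we prove Lemma~\ref{lem:ohm}. The argument is valid for \eqref{eq:M} with any $\nu\geq0$ and any $\Lambda$, and also for \eqref{eq:darcy}.

\begin{proof}[Proof of Lemma~\ref{lem:ohm}]
By \eqref{eq:Msize} and the inequality $\gamma^2|k|^2+4\Omega^2k_3^2\geq4\Omega\gamma|k||k_3|$, we have $|k_3|\hat M_3\leq|k|/(4\Omega)$. For Darcy's law $\hat M_3\leq1$. In all cases
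\begin{align}
\Vert\partial_3U_3\Vert\leq C\Vert\nabla\Th\Vert . \label{eq:d3u3}
\end{align}
For $0<h\leq1$ let $D_h$ be the set where the distance from $x_3$ to $\pi\ZZ$ is less than $h$. The function
\begin{align*}
\zeta'=1-\frac{\pi}{2h}{\mathbf 1}_{D_h}
\end{align*}
is even and has zero mean. It is therefore the derivative of an odd periodic Lipschitz function $\zeta(x_3)$, and $\Vert\zeta'\Vert\leq Ch^{-1/2}$. Testing \eqref{eq:MG} with mollifications of $\zeta$ and passing to the limit, we obtain
\begin{align}
\int_0^SF\,dt=\int_0^S\Big(\frac\pi{2h}(\Th U_3,{\mathbf 1}_{D_h})+\kappa(\partial_3\Th,\zeta')\Big)dt+\big(\Th(S)-\Th(0)-W(S),\zeta\big). \label{eq:PE}
\end{align}
Both $\Th$ and $U_3$ are odd in $x_3$, and so they vanish for $x_3\in\pi\ZZ$. By the Poincar\'e inequality in $D_h$ and \eqref{eq:d3u3},
\begin{align*}
|(\Th U_3,{\mathbf 1}_{D_h})|\leq h^2\Vert\partial_3\Th\Vert\Vert\partial_3U_3\Vert\leq Ch^2\Vert\nabla\Th\Vert^2 .
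\end{align*}
The expectation of the last term in \eqref{eq:PE} is bounded in $S$. Dividing by $S$ and using \eqref{eq:energy}, we conclude that
\begin{align*}
\langle F\rangle\leq C\,\frac{h\eps}{\kappa}+C\Big(\frac{\kappa\eps}{h}\Big)^{1/2}.
\end{align*}
The choice $h=\kappa$ proves the lemma.
\end{proof}

\end{document}
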